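\documentclass[aps,preprint,nofootinbib,12pt]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{An upper bound on the gluonium fraction of $\eta'$ that survives radial mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The amount of gluonium in $\eta'$ is still disputed, and recent fits find $12\%$ to $22\%$. Such fits cannot tell gluonium from a change in the quark wave function. We show that in semileptonic charm decays this change has a definite sign. Suppose that the annihilation interaction and the charmed meson are both more compact than the light ground state. Then, for any local potential, a small radial admixture in $\eta'$ can only lower its form factors. The rates of $D^+,D_s^+\to\eta'\ell^+\nu$, normalized to $D\to\pi$ and $D\to K$, therefore bound the sum of all gluonic and radial fractions of $\eta'$, with no quark-model parameter. With BESIII data the bound is $-0.054\pm0.057$, so the sum is below $0.065$ at $95\%$ confidence level. The bound lies $3.0\sigma$ below the latest global fit. In the usual three-state scheme the four $\eta^{(\prime)}$ modes give $\phi'=(41.3\pm0.9)^\circ$ and $\sin^2\phi_G<0.055$, and they limit the branching ratios of $D_s^+(D^+)\to\eta(1405)e^+\nu_e$.
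\end{abstract}

\maketitle

\section{Introduction}

The mixing of $\eta$ and $\eta'$ is one of the few places where gluonic degrees of freedom may show up in a light meson. The axial anomaly links the flavor singlet to gluons, so $\eta'$ may contain gluonium with some probability $Z^2$. Rosner proposed to find $Z^2$ by measuring the quark content and seeing how much is missing \cite{Rosner}.

The results do not agree. Radiative decays gave $Z^2=0.04\pm0.09$ \cite{EN} and $0.115\pm0.036$ \cite{KLOE}. The LHCb measurement of $B_{(s)}\to J/\psi\,\eta^{(\prime)}$ corresponds to $0.222\pm0.055$ \cite{LHCb,KM}. Klempt and Meyer obtain $0.121\pm0.015$ from a global fit that contains no semileptonic decays \cite{KM}. A two-flavor lattice calculation, on the other hand, finds a mixing probability with the lowest glueball of less than $1\%$ \cite{Jiang}.

These fits share a difficulty. Annihilation also mixes radial excitations into $\eta'$ \cite{CL}, and a missing rate does not say which admixture is responsible \cite{Thomas}. Indeed, Escribano and Royo attribute the radiative deficit to a radial state \cite{ER}.

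Semileptonic decays were applied to the problem in Refs.~\cite{Anisovich,KYL,DRB,Ricciardi}. Ke, Yuan and Li \cite{KYL} fitted four CLEO branching ratios in the light-front quark model (LFQM). They found $\phi'=(41.5\pm2.0)^\circ$ and $Z^2=\sin^2\phi_G\le0.13$ at one standard deviation. They assumed a single gluonium state, no gluonium in $\eta$, and identical Gaussian wave functions for $\eta$ and $\eta'$. BESIII has since measured all four modes precisely \cite{BESa,BESb,BESc,BESd}. These data have been used for the $\eta$--$\eta'$ angle and compared with light-cone sum rules \cite{BESd,MR,HCY}.

In this work we drop the three assumptions of Ref.~\cite{KYL}. The new step is an inequality that fixes the sign of the radial correction to the $\eta'$ form factors. It turns the measured rates into an upper bound on $Z^2$ that holds without knowing the size of that correction. A second inequality replaces the model calculation of the $q^2$ dependence. The resulting limit is lower than any limit from decay data known to us.

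Section II gives the framework, the formulas and the numerical results. Section III compares them with other work and states their limitations. The proofs are in the appendices.

\section{The model calculation}

The scheme of Refs.~\cite{KLOE,LHCb,KYL} is
\begin{equation}\label{three}
\eta=\cos\phi'\,\eta_q-\sin\phi'\,\eta_s,\qquad
\eta'=\cos\phi_G\,(\sin\phi'\,\eta_q+\cos\phi'\,\eta_s)+\sin\phi_G\,g ,
\end{equation}
with $\eta_q=(u\bar u+d\bar d)/\sqrt2$ and $\eta_s=s\bar s$. We use instead the general state
\begin{equation}
\eta'=(\psi_q,\psi_s,z),\qquad \|\psi_q\|^2+\|\psi_s\|^2+Z^2=1,\qquad Z=\|z\| .
\end{equation}
Here $\psi_q(r)$ and $\psi_s(r)$ are reduced $S$-wave radial functions, and $z$ is a superposition of any number of gluonium states. Nothing is assumed about $\eta$.

In the LFQM the vector form factor at $t=q^2=-q_\perp^2$ is \cite{Jaus,CCH}
\begin{equation}\label{lf}
f_+(t)=\int\frac{dx_2\,d^2p'_\perp}{16\pi^3}\,
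\Phi_P(x_2,p''_\perp)\,\Phi_D(x_2,p'_\perp)\,
\frac{A'm_i+p'_\perp\cdot p''_\perp}{\sqrt{A'^2+p'^2_\perp}\sqrt{m_i^2+p''^2_\perp}} ,
\end{equation}
where $i=q,s$, $x_1=1-x_2$, $p''_\perp=p'_\perp-x_2q_\perp$ and $A'=x_2m_c+x_1m_i$.

We need only the structure of Eq.~(\ref{lf}). It is linear in the final wave function $\Phi_P$, and it does not contain the physical mass of $P$. The current only changes the flavor of a quark, so it does not produce pure gluonium. After continuation to the decay region we can therefore write
\begin{equation}\label{lin}
f_+^{D^+\eta'}(t)=\tfrac1{\sqrt2}\langle\chi_q(t)|\psi_q\rangle,\qquad
f_+^{D_s\eta'}(t)=\langle\chi_s(t)|\psi_s\rangle .
\end{equation}
The functions $\chi_i(t;r)$ depend on the charmed meson but not on the final one. Form factors of different final mesons must thus be compared at equal $t$.

Without annihilation, the squared mass operator of an equal-mass pair is
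\begin{equation}
H_i=-4\frac{d^2}{dr^2}+4m_i^2+U_i(r).
\end{equation}
We allow any local confining potential $U_i$; a harmonic one gives Gaussian wave functions. Let $u_i>0$ be the normalized ground state and $s_i$ its eigenvalue.

For $i=q$ this state is the pion. For $i=s$ it is the non-annihilating $s\bar s$ meson of lattice QCD, also called $\eta_s$, with mass $0.689$ GeV \cite{Dowdall}. The $\eta'$ lies above both, and below their first radial excitations, which start with $\pi(1300)$. The same $\chi_i$ give the form factors of these ground states:
\begin{equation}
f_+^{D^0\pi^-}=\langle\chi_q|u_q\rangle>0,\qquad
f_+^{D_s\eta_s}=\langle\chi_s|u_s\rangle>0 .
\end{equation}

The quark components of $\eta'$ obey
\begin{equation}\label{eom}
(m_{\eta'}^2-H_i)\,\psi_i=\sigma_i .
\end{equation}
The source $\sigma_i$ collects every effect of annihilation, including transitions from the other flavor and from all gluonium states. We do not specify it further. Define the ground-state amplitudes $X=\langle u_q|\psi_q\rangle$ and $Y=\langle u_s|\psi_s\rangle$, with phases chosen so that both are positive. Then
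\begin{equation}
W\equiv1-X^2-Y^2=Z^2+\|\psi_q-Xu_q\|^2+\|\psi_s-Yu_s\|^2
\end{equation}
is the sum of the gluonic and radial fractions.

In place of equal wave functions we make three assumptions, for both flavors and all $t$ in the decay region.
\begin{itemize}
\item[(A)] Annihilation is of short range: $\sigma_i/u_i$ does not increase with $r$.
\item[(B)] The charmed meson is more compact than the light ground state: $\chi_i/u_i$ does not increase with $r$.
\item[(C)] The radial admixture is not so large that it reverses the sign of the form factor: $\langle\chi_i|\psi_i\rangle\ge0$.
\end{itemize}
Equal wave functions are the special case $\sigma_i\propto u_i$, in which (B) is not needed. Appendix A shows how (B) arises in a nonrelativistic potential model.

Under (A)--(C), as proved in Appendix A,
\begin{equation}\label{sign}
0\le f_+^{D^+\eta'}(t)\le\frac{X}{\sqrt2}\,f_+^{D^0\pi^-}(t),\qquad
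0\le f_+^{D_s\eta'}(t)\le Y f_+^{D_s\eta_s}(t).
\end{equation}
The physical reason is simple. Annihilation raises $\eta'$ above the ground states, so it is repulsive. A short-range repulsion pushes the quarks apart and reduces their overlap with a compact charmed meson. The inequalities are exact in the annihilation strength, and they become equalities when $\sigma_i\propto u_i$.

Next we turn Eq.~(\ref{sign}) into a statement about rates. For a meson of mass $M$ decaying into one of mass $m$,
\begin{equation}
\Gamma_e=\mathcal C\,|V|^2\int_0^{t_-}\!dt\;w(t)\,f_+^2(t),\qquad
w=\left[\frac{(t_+-t)(t_--t)}{4M^2}\right]^{3/2},
\end{equation}
where $t_\pm=(M\pm m)^2$ and $\mathcal C=G_F^2/24\pi^3=1.828\times10^{-13}$ GeV$^{-4}$. Let $J=\int w\,dt$, and let $\langle\cdots\rangle$ be the average with weight $w$. A prime marks the same quantities for the $\eta'$ modes.

For a reference mode such as $D^0\to\pi^-$, put $F=f_+^2(t)/f_+^2(0)$. Its measured width and its measured $|V|f_+(0)$ determine a number $\lambda$ through
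\begin{equation}\label{lam}
\langle e^{\lambda t}\rangle=\langle F\rangle=\frac{\Gamma_e}{\mathcal C J\,|Vf_+(0)|^2}.
\end{equation}
We assume that $\ln F$ is convex. This holds for the simple and modified pole forms, and for any sum of poles with positive residues. Appendix B then shows that
\begin{equation}\label{shape}
\langle F\rangle'\le\langle e^{\lambda t}\rangle' .
\end{equation}

For the strange channel we use $f_+^{D_s\eta_s}=\kappa f_+^{DK}$. On the lattice the largest difference between these form factors is about $2\%$, at about two standard deviations, with $D_s\to\eta_s$ the larger \cite{Parrott}. We take $\kappa=1.02\pm0.01$ over the whole range, which errs toward a weaker bound.

Squaring Eq.~(\ref{sign}), integrating, and using Eq.~(\ref{shape}) gives
\begin{equation}\label{R}
X^2\ge R_q\equiv\frac{2\,\Gamma(D^+\to\eta'e^+\nu_e)}{\mathcal C J'|V_{cd}f_+^{D\pi}(0)|^2\langle e^{\lambda t}\rangle'},\qquad
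Y^2\ge R_s\equiv\frac{\Gamma(D_s^+\to\eta'e^+\nu_e)}{\mathcal C J'\kappa^2|V_{cs}f_+^{DK}(0)|^2\langle e^{\lambda t}\rangle'} .
\end{equation}
Hence
\begin{equation}\label{main}
Z^2\le W\le\Delta\equiv1-R_q-R_s .
\end{equation}
This is our main formula. It contains no quark mass, wave-function parameter or separate CKM element.

\begin{table}
\caption{Reference modes. The last column is the average over the phase space of $D^+\to\eta'$ (rows 1 and 3) or $D_s^+\to\eta'$ (rows 2 and 4).}\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lccccc}
mode & $\mathcal{BR}_e$ & $|V|f_+(0)$ & $\langle F\rangle$ & $\lambda$ (GeV$^{-2}$) & $\langle e^{\lambda t}\rangle'$\\ \hline
$D^0\to\pi^-$ \cite{PDG,BESpi} & $2.91(4)\times10^{-3}$ & 0.1425(6) & 1.864 & 0.777 & 1.209\\
$D^0\to K^-$ \cite{BESK} & $3.548(18)\%$ & 0.7183(16) & 1.430 & 0.661 & 1.218\\
$D^+\to\eta$ \cite{BESc} & $9.75(40)\times10^{-4}$ & 0.0780(22) & 1.462 & 0.742 & 1.198\\
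$D_s^+\to\eta$ \cite{BESa} & $2.255(64)\%$ & 0.4519(96) & 1.513 & 0.699 & 1.233
\end{tabular}
\end{ruledtabular}
\end{table}

The reference data are in Table~\ref{tab1}, and the phase-space integrals are in Appendix B. We use the masses of Ref.~\cite{PDG} and the lifetimes $0.4103$, $1.033$ and $0.501$ ps for $D^0$, $D^+$ and $D_s^+$. The $\eta'$ branching ratios are \cite{BESa,BESb,BESd}
\begin{equation*}
\begin{array}{lll}
D^+: & 1.79(19)(7)\times10^{-4}\ \ (e), & 1.92(28)(8)\times10^{-4}\ \ (\mu),\\
D_s^+: & 0.810(38)(24)\%\ \ (e), & 0.801(55)(28)\%\ \ (\mu).
\end{array}
\end{equation*}
We divide the muon values by the standard-model ratio $0.95\pm0.01$ \cite{BESd,Ivanov}. We then average with statistical weights, treating the systematic errors of the two lepton modes as fully correlated. The results are $(1.858\pm0.176)\times10^{-4}$ and $(0.820\pm0.041)\%$.

Equations (\ref{R}) and (\ref{main}) now give
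\begin{equation}
R_q=0.506\pm0.048,\qquad R_s=0.548\pm0.030,\qquad \Delta=-0.054\pm0.057 .
\end{equation}
The true $\Delta$ cannot be negative, so we apply the Feldman--Cousins construction \cite{FC} and obtain
\begin{equation}\label{limit}
Z^2\le W<0.065\qquad(95\%\ {\rm CL}).
\end{equation}

The same normalization applied to the two electron modes of $\eta$ gives $R_q^\eta=0.587\pm0.025$ and $R_s^\eta=0.390\pm0.014$. If $\eta$ has ground-state wave functions, its gluonium fraction is therefore $0.02\pm0.03$. This is an estimate and not a bound. The $\eta$ lies below $\eta_s$, so its strange component has a radial correction of the opposite sign.

We can also solve the problem of Ref.~\cite{KYL} from its own four modes, without the pion, the kaon or the lattice. In the scheme (\ref{three}), Eq.~(\ref{lin}) makes the ratio $|f_+^{\eta'}/f_+^{\eta}|$ independent of $t$. It equals $\rho_q=\tan\phi'\cos\phi_G$ for $D^+$ and $\rho_s=\cot\phi'\cos\phi_G$ for $D_s^+$, so that
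\begin{equation}
\cos^2\phi_G=\rho_q\rho_s,\qquad \tan^2\phi'=\rho_q/\rho_s .
\end{equation}
Relations of this kind appear in Ref.~\cite{DRB}, where the $q^2$ dependence has to be modeled. Here Eq.~(\ref{shape}), with $\eta$ as the reference, gives
\begin{equation}
\rho_i^2\ge\frac{1}{I_i}\frac{\Gamma(\eta'e\nu)}{\Gamma(\eta e\nu)},\qquad
I_i=\frac{J'\langle e^{\lambda t}\rangle'}{J\langle F\rangle},\qquad
I_q=0.2235,\quad I_s=0.2554 .
\end{equation}
The right-hand sides are $0.853\pm0.092$ and $1.42\pm0.09$. A single pole in place of the exponential raises both by only about $2\%$, which cancels in $\phi'$. We find
\begin{equation}\label{res3}
\phi'=(41.3\pm0.9)^\circ,\qquad \sin^2\phi_G\le-0.102\pm0.068 ,
\end{equation}
that is, $\sin^2\phi_G<0.055$ at $95\%$ CL. The two limits share the $\eta'$ data and should not be combined.

Finally, identify the third state $G$ of the scheme (\ref{three}) with $\eta(1405)$, of mass $1.409$ GeV, as in Ref.~\cite{KYL}. Its squared form factors are those of $\eta$ multiplied by $\cot^2\phi'\sin^2\phi_G$ for $D_s^+$ and by $\tan^2\phi'\sin^2\phi_G$ for $D^+$. The factors analogous to $I_s$ and $I_q$ are $0.0183$ and $0.0104$. Therefore
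\begin{eqnarray}
\mathcal{BR}(D_s^+\to Ge^+\nu_e)&\le&5.3\times10^{-4}\sin^2\phi_G<3\times10^{-5},\nonumber\\
\mathcal{BR}(D^+\to Ge^+\nu_e)&\le&7.8\times10^{-6}\sin^2\phi_G<5\times10^{-7}.
\end{eqnarray}
Reference \cite{KYL} quotes $8.6\times10^{-4}$ and $1.1\times10^{-5}$. Those values are about ten times what these formulas give for $\sin^2\phi_G=0.13$, and we cannot reproduce them.

\section{Discussion}

Reference \cite{KYL} limited $Z^2$ to $0.13$ at one standard deviation. Equation (\ref{limit}) gives half that value at $95\%$ CL, in a much larger class of states. Our $\Delta$ lies $2.5\sigma$ below the KLOE value \cite{KLOE}, $3.5\sigma$ below the LHCb value \cite{LHCb} and $3.0\sigma$ below the global fit \cite{KM}. The global fit has a smaller error than ours, but it rests on assumed forms for the production amplitudes.

The bound covers radial states as well. The fit of Ref.~\cite{ER} has $X^2=0.325\pm0.019$, which is $3.5\sigma$ below our lower bound $R_q$.

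These differences need not mean that the data conflict. A radial admixture lowers an amplitude at first order, while gluonium lowers it only at second order, through the normalization. A deficit of $\eta'$ in another process therefore sets no lower limit on $Z^2$. Under (A)--(C), the absence of a deficit does set an upper limit.

BESIII obtains $\phi'=(39.8\pm0.8\pm0.3)^\circ$ from a double ratio that assumes $I_q=I_s$ \cite{BESd}. We find $I_q/I_s=0.875$. This alone raises the angle by $0.95^\circ$, which is more than the quoted error.

Our result has three limitations.

First, it benefits from a high $D^+\to\eta'$ rate. Orthonormality requires $R_q+R_q^\eta\le1$ if (A)--(C) also hold for the light component of $\eta$, and the data give $1.09\pm0.05$. Likewise, in the scheme (\ref{three}) with $\phi'$ taken from $R_{q,s}^\eta$, the $D_s^+$ mode alone gives $\sin^2\phi_G=0.09\pm0.06$, while the $D^+$ mode gives $-0.28\pm0.13$. The limits may thus move up with more data. A flat prior on $\Delta\ge0$ would replace $0.065$ by $0.08$, and a measured $\Delta=0$ would give $0.11$. Both numbers are still below the central values of Refs.~\cite{KLOE,LHCb,KM}.

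Second, (A)--(C) are assumptions within a constituent picture, and we have not derived them from QCD. Without them, the Schwarz inequality applied to Eq.~(\ref{lin}) leaves only
\begin{equation}
Z^2\le1-\frac{R_q}{1+e_q}-\frac{R_s}{1+e_s},\qquad
1+e_i=\max_t\frac{\|\chi_i(t)\|^2}{\langle\chi_i(t)|u_i\rangle^2},
\end{equation}
and the excited-state strengths $e_i$ have not been measured. To allow $Z^2=0.121$, both $\eta'$ form factors would have to be enhanced by about $10\%$. An exploratory lattice calculation at the SU(3)-symmetric point gives $2(f^{D_s\eta'}/f^{D_s\eta})^2=1.20\pm0.11$ \cite{Bali}, with statistical errors only. This ratio is $\cos^2\phi_G$ in the scheme (\ref{three}). It shows no deficit, but it does not exclude such an enhancement.

Third, we have omitted a $c\bar c$ component of $\eta'$, as do the fits quoted above. The weak current can reach this component by turning the light antiquark into $\bar c$, so it enters at first order. As a rough estimate, give it unit overlap with the charmed meson. The amplitude $0.016$ implied by Ref.~\cite{FKS} could then raise $\Delta$ by up to $0.08$. The heavy-quark expansion suggests an amplitude three times smaller \cite{FPG}, and hence a shift below $0.03$.

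The error of $\Delta$ is dominated by the statistics of $D^+\to\eta'\ell^+\nu$. A better measurement of this mode, and a physical-mass lattice calculation of $D_{(s)}\to\eta'$, would test the bound most directly.

\appendix

\section{}

Here we prove Eq.~(\ref{sign}) for one flavor and drop the index $i$. We write $X$ for the ground-state amplitude. All functions are real, and $\chi$ and $\sigma$ are taken to have finite energy.

Let $|n\rangle$ be the eigenstates of $H-s$, with $|0\rangle=u$ and eigenvalues $0=E_0<E_1<\cdots$. Put $\epsilon=m_{\eta'}^2-s$, so that $0<\epsilon<E_1$. Solving Eq.~(\ref{eom}) mode by mode gives
\begin{equation}\label{S}
\langle\chi|\psi\rangle=X\langle\chi|u\rangle-S,\qquad
S=\sum_{n\ge1}\frac{\langle\chi|n\rangle\langle n|\sigma\rangle}{E_n-\epsilon}.
\end{equation}
The terms of $S$ can have either sign. We show that their sum is not negative.

We use the standard Darboux factorization. Define
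\begin{equation}
Lh=2u\,(h/u)',\qquad L^\dagger h=-2(uh)'/u .
\end{equation}
The equation $Hu=su$ implies $L^\dagger L=H-s$.

The partner operator $\tilde H=LL^\dagger$ has the orthonormal eigenfunctions $|\tilde n\rangle=L|n\rangle/\sqrt{E_n}$, $n\ge1$, with eigenvalues $E_n$. They are complete, because the only solution of $L^\dagger h=0$ is $h\propto1/u$, which is not normalizable. Thus $\tilde H\ge E_1$.

Since $\langle n|\sigma\rangle=\langle\tilde n|L\sigma\rangle/\sqrt{E_n}$, and similarly for $\chi$,
\begin{equation}\label{S2}
S=\langle L\chi|\,\tilde H^{-1}(\tilde H-\epsilon)^{-1}\,|L\sigma\rangle .
\end{equation}

For any $a<E_1$, the operator $(\tilde H-a)^{-1}$ maps non-negative functions to non-negative functions. To see this, let $(\tilde H-a)h=k\ge0$, and split $h=h_+-h_-$ into its positive and negative parts. The operator $L^\dagger$ is local and of first order, so $\langle L^\dagger h_+|L^\dagger h_-\rangle=\langle h_+|h_-\rangle=0$. Then
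\begin{equation}
0\le\langle h_-|k\rangle=-\|L^\dagger h_-\|^2+a\|h_-\|^2\le-(E_1-a)\|h_-\|^2 ,
\end{equation}
which forces $h_-=0$.

Conditions (A) and (B) say that $L\sigma\le0$ and $L\chi\le0$. Applying the positivity just proved with $a=\epsilon$ and with $a=0$ in Eq.~(\ref{S2}), we get $S\ge0$. Together with (C), Eq.~(\ref{S}) gives Eq.~(\ref{sign}). Conditions (A) and (B) enter only through $S\ge0$, so they are sufficient but not necessary.

The following comparison argument, of the type used in Ref.~\cite{LR}, supports (B). Consider two nonrelativistic ground states $v_1,v_2$ in the same increasing potential $\mathcal V$, with reduced masses $\mu_1>\mu_2$ and energies $\mathcal E_1,\mathcal E_2$. Their Wronskian $\mathcal W=v_1'v_2-v_1v_2'$ vanishes at $r=0$ and at infinity, and
\begin{equation}
\mathcal W'=2\left[(\mu_1-\mu_2)\mathcal V-\mu_1\mathcal E_1+\mu_2\mathcal E_2\right]v_1v_2 .
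\end{equation}
The bracket increases with $r$, so $\mathcal W'$ is first negative and then positive. Hence $\mathcal W\le0$ and $v_1/v_2$ decreases, which is (B) at zero recoil.

Recoil multiplies $\chi$ by $\sin kr/kr$, where $k<0.4$ GeV is half the $\eta'$ momentum. This factor is positive and decreasing out to $1.5$ fm. In the relativistic model (B) remains an assumption.

\section{}

To prove Eq.~(\ref{shape}), note that $\ln F-\lambda t$ is convex and vanishes at $t=0$. By Eq.~(\ref{lam}) it cannot keep one sign unless it vanishes identically. So there is a $t_*$ such that $F-e^{\lambda t}$ is non-positive below $t_*$ and non-negative above it.

Let $h$ be the ratio of the $\eta'$ weight to the reference weight, with $h=0$ for $t>t'_-$. Its logarithmic derivative is
\begin{equation}
\frac32\left[\frac{t'_+-t_+}{(t_+-t)(t'_+-t)}-\frac{t_--t'_-}{(t_--t)(t'_--t)}\right].
\end{equation}
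For all four rows of Table~\ref{tab1} and $0\le t<t'_-$, the first fraction is below $0.18$ GeV$^{-2}$ and the second is above $0.44$ GeV$^{-2}$. Hence $h$ decreases. The same holds with $G$ in place of $\eta'$. Using Eq.~(\ref{lam}) once more,
\begin{equation}
J'\langle F-e^{\lambda t}\rangle'=\int_0^{t_-}dt\,w\,[h(t)-h(t_*)]\,[F-e^{\lambda t}]\le0 .
\end{equation}
The exponential attains equality, so the bound cannot be improved without more information.

The averages follow from the moments
\begin{equation}
J\langle t^k\rangle=\left(\frac{M^2-m^2}{2M}\right)^3t_-^{k+1}
\sum_{j\ge0}\binom{3/2}{j}\left(-\frac{t_-}{t_+}\right)^jB\!\left(k+j+1,\tfrac52\right),
\end{equation}
where $B$ is the Euler beta function. They are listed in Table~\ref{tab2}. Higher moments change $\lambda$ by at most $0.002$ GeV$^{-2}$.

\begin{table}[h]
\caption{Phase-space moments in GeV units.}\label{tab2}
\begin{ruledtabular}
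\begin{tabular}{lcccccc}
mode & $J$ & $\langle t\rangle$ & $\langle t^2\rangle$ & $\langle t^3\rangle$ & $\langle t^4\rangle$ & $\langle t^5\rangle$\\ \hline
$D^0\to\pi^-$ & 0.6746 & 0.671 & 0.744 & 1.054 & 1.730 & 3.14\\
$D^0\to K^-$ & 0.4220 & 0.490 & 0.385 & 0.378 & 0.423 & 0.52\\
$D^+\to\eta$ & 0.3822 & 0.461 & 0.339 & 0.311 & 0.325 & 0.37\\
$D_s^+\to\eta$ & 0.5246 & 0.529 & 0.448 & 0.473 & 0.570 & 0.75\\
$D^+\to\eta'$ & 0.1042 & 0.232 & 0.084 & 0.038 & 0.019 & 0.01\\
$D_s^+\to\eta'$ & 0.1644 & 0.283 & 0.126 & 0.069 & 0.043 & 0.03
\end{tabular}
\end{ruledtabular}
\end{table}

For small variations, the product $|Vf_+(0)|^2\langle e^{\lambda t}\rangle'$ scales as $\mathcal{BR}^{\nu}|Vf_+(0)|^{2-2\nu}$. The exponents are $\nu=0.27$, $0.53$, $0.45$ and $0.48$ for the rows of Table~\ref{tab1}. We add these two errors linearly, which covers any correlation between them. Correlations between different BESIII analyses are otherwise neglected.

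For a negative measurement $x$, in units of its Gaussian error, the Feldman--Cousins limit $\mu$ solves
\begin{equation}
N\!\left(\sqrt{\mu^2-2x\mu}\right)-N(x-\mu)=0.95 ,
\end{equation}
where $N$ is the normal distribution function. The values $x=-0.96$ and $x=-1.50$ give $\mu=1.13$ and $\mu=0.81$, and hence the two limits in the text.

\end{document}
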